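# $D$-meson diffusion in hot dense matter with conversion into charmed baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial diffusion coefficient of $D$ mesons is studied in hot dense matter where reactions such as $DN\leftrightarrow\pi\Lambda_c$ move the charm quark between mesons and baryons. We use the coupled Boltzmann equations with exact recoil, and enclose the exact coefficient between two bounds whose relative distance is $O(1/M^2)$ in the heavy-quark limit. The lower bound is given by single integrals over cross sections. We find that the accepted growth of the drag with the baryon fugacity does not survive. For arbitrary meson–meson and meson–baryon amplitudes, the exact diffusion coefficient is convex in the fraction of charm carried by baryons, and it has a positive lower bound independent of $\mu_B$. For $s$-wave amplitudes among the nonstrange ground states at $T=140$ MeV, meson–baryon collisions involving $N$ or $\Delta$ contribute less than $T^3$ to the momentum diffusion coefficient at any $\mu_B$. On the lowest-entropy FAIR trajectory the limit is $0.81\,T^3$, less than half of what the elastic calculation implies. Unbounded growth can only come from charmed-baryon–baryon scattering, which alone fixes the high-density limit.

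## I. INTRODUCTION

Heavy quarks are produced early in a heavy-ion collision and relax slowly, so their spectra record the transport properties of the matter they cross. At FAIR and NICA much of this matter is hadronic and baryon rich. The interpretation of open-charm data will therefore depend on the hadronic drag and diffusion coefficients at finite baryochemical potential $\mu_B$ (see Ref. [1] for a review).

The first calculations for $D$ mesons used chiral effective theory [2], resonance amplitudes [3] and unitarized amplitudes [4]. Tolos and Torres-Rincon [5] treated a bath of light mesons, nucleons and $\Delta$ baryons with the Fokker–Planck equation. They obtained a drag force

$$F(T,\mu_B)\simeq F_{\rm mes}(T)+z\,F_{\rm bar}(T),\qquad z=e^{\mu_B/T},\tag{1}$$

and a relaxation time 2–3 times shorter at FAIR than at the LHC. Coefficients of this type have been used in Langevin simulations for FAIR [6]. Off-shell effects and coupled channels were later added in a meson bath [7], and the $\Lambda_c$ was studied as a separate Brownian particle [8]. Recent work at finite density uses the relaxation-time approximation, either for $D$ mesons [9] or for a resonance gas with elastic collision rates [10]. Fluid-dynamic descriptions assume a common diffusion coefficient for all charmed hadrons [11].

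As far as we know, none of these transport calculations lets the charm quark pass between mesons and baryons. Yet the amplitudes of Ref. [12], which underlie Eq. (1), contain the exothermic reactions $DN\to\pi\Lambda_c,\pi\Sigma_c$. Moreover, charmed baryons are known to become abundant at large $\mu_B$ [13]. The number of $D$ mesons is not conserved, and at long times their density is a fixed fraction of the charm density. Their diffusion coefficient is then that of the coupled system.

In this paper we obtain that coefficient without a Fokker–Planck expansion, and we derive the law that replaces Eq. (1). Our tools are classical: the variational principle of transport theory [14], which is standard also for reacting gases [15], and complementary bounds in the spirit of Ref. [16]. The new results are the coupled-channel enclosure with exact recoil, the dependence on $\mu_B$, and the unitarity limit on the baryonic term.

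In Sec. II we define and bound the transport coefficients. In Sec. III we express them through the scattering amplitudes. Section IV contains the dependence on $\mu_B$ and the results on isentropic trajectories, and Sec. V the high-density limit. We conclude in Sec. VI.

## II. DRAG AND DIFFUSION COEFFICIENTS FOR CHARMED HADRONS

Consider a dilute set of charmed hadrons $a$, with masses $m_a$, degeneracies $g_a$ and baryon numbers $B_a=0,1$. They move in a uniform, isospin-symmetric bath in equilibrium. Their normalized equilibrium distribution is

$$f_a(\mathbf p)=\frac{g_az^{B_a}e^{-E_a/T}}{(2\pi)^3Z},\qquad Z=Z_0+zZ_1,\qquad Z_B=\frac{T}{2\pi^2}\sum_{B_a=B}g_am_a^2K_2(m_a/T).\tag{2}$$

Brackets denote averages over species and momenta with this weight. We write $y_a$ for the fraction of species $a$, and $y=zZ_1/Z$ for the fraction of baryons.

Let $w_{ab}(\mathbf p,\mathbf p')$ be the rate for $(a,\mathbf p)\to(b,\mathbf p')$. It may include Bose and Pauli factors, decays and resonance formation. We assume detailed balance, finite thermal moments of the rates, and some nonforward elastic scattering for every species. The collision operator

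$$(L\boldsymbol\phi)_a(\mathbf p)=\sum_b\int d^3p'\,w_{ab}\,[\boldsymbol\phi_b(\mathbf p')-\boldsymbol\phi_a(\mathbf p)]\tag{3}$$

is then symmetric and nonpositive, with

$$Q[\boldsymbol\phi]\equiv-\langle\boldsymbol\phi\cdot L\boldsymbol\phi\rangle=\frac12\Big\langle\sum_b\int d^3p'\,w_{ab}\,|\boldsymbol\phi_b(\mathbf p')-\boldsymbol\phi_a(\mathbf p)|^2\Big\rangle .\tag{4}$$

With $\mathbf v=\mathbf p/E_a$, the spatial diffusion coefficient is

$$D_x=\frac13\int_0^\infty dt\,\langle\mathbf v\cdot e^{tL}\mathbf v\rangle=\frac13\sup_{\boldsymbol\phi}\big\{2\langle\mathbf v\cdot\boldsymbol\phi\rangle-Q[\boldsymbol\phi]\big\}.\tag{5}$$

The second form follows by completing the square in the spectral representation of $L$. The functional is concave and rotationally invariant. Averaging over rotations therefore lets us restrict it to $\boldsymbol\phi_a=\chi_a(p)\,\hat{\mathbf p}$.

### A. Lower and upper bounds

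Take $\boldsymbol\phi_a=c_a\mathbf p$ and define the friction matrix $A$ by $Q=3\sum c_aA_{ab}c_b$. Every species has mean $\mathbf v\cdot\mathbf p=3T$. The best coefficients are thus $c_a=T\sum_b(A^{-1})_{ab}y_b$, and they give

$$D_A=T^2\sum_{ab}y_a(A^{-1})_{ab}\,y_b .\tag{6}$$

If all $c_a$ are taken equal, we obtain the smaller value

$$D_\kappa=\frac{2T^2}{\kappa},\qquad \kappa=2\sum_{ab}A_{ab}=\frac13\Big\langle\sum_b\int d^3p'\,w_{ab}\,|\mathbf p'-\mathbf p|^2\Big\rangle .\tag{7}$$

For one infinitely heavy species, $\kappa$ is twice the static momentum diffusion coefficient $\Gamma$ of Ref. [5].

For an upper bound, let $\Theta$ be the angle between $\mathbf p$ and $\mathbf p'$. For $\boldsymbol\psi=\chi\hat{\mathbf p}$ we have

$$|\boldsymbol\psi'-\boldsymbol\psi|^2=\chi^2+\chi'^2-2\chi\chi'\cos\Theta\ \ge\ (\chi^2+\chi'^2)(1-|\cos\Theta|).$$

By detailed balance the two terms on the right contribute equally to Eq. (4), so

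$$Q[\boldsymbol\psi]\ge\langle\gamma\,|\boldsymbol\psi|^2\rangle,\qquad \gamma_a(p)=\sum_b\int d^3p'\,w_{ab}\,(1-|\cos\Theta|).\tag{8}$$

Now write $\boldsymbol\phi=c_a\mathbf p+\boldsymbol\psi$ with the optimal $c_a$, and let $\mathbf r=\mathbf v+L(c\,\mathbf p)$ be the residual. The functional in Eq. (5) equals $3D_A+2\langle\mathbf r\cdot\boldsymbol\psi\rangle-Q[\boldsymbol\psi]$. By Eq. (8), the last two terms together are at most $\langle r^2/\gamma\rangle$. Hence

$$\boxed{\,D_\kappa\le D_A\le D_x\le D_A+\tfrac13\langle r^2/\gamma\rangle\,}\tag{9}$$

for any masses and any amplitudes. No spectral gap is assumed. The argument applies to any better trial function, and the bounds meet at the exact solution.

The coefficient $\kappa$ also limits momentum relaxation at finite times. The normalized momentum autocorrelation is an average of $e^{-\lambda t}$ over a probability measure whose mean is $Q[\mathbf p]/\langle p^2\rangle$. Jensen's inequality gives

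$$\frac{\langle\mathbf p\cdot e^{tL}\mathbf p\rangle}{\langle p^2\rangle}\ge e^{-t/\tau_\kappa},\qquad \tau_\kappa=\frac{2\langle p^2\rangle}{3\kappa},\tag{10}$$

for all $t\ge0$. This holds whether conversions are fast or slow, provided the species start with thermal abundances.

### B. Heavy-quark limit

Take finitely many species with $m_a=M+O(1)$, all connected by conversions. Let the cross sections tend to fixed, polynomially bounded functions of $\sqrt s-M$. Assume also that $1/\gamma$ grows at most as a power of $p$, uniformly in $M$. Velocities above any fixed value then give exponentially small contributions. We show that

$$D_x=D_A\,[1+O(M^{-2})],\qquad D_A=D_\kappa\,[1+O(M^{-1})].\tag{11}$$

With $\mathbf k=\mathbf p'-\mathbf p$, write $c_b\mathbf p'-c_a\mathbf p=(c_b-c_a)\mathbf p+c_b\mathbf k$. By isotropy the mean kick is $O(v)$, so the mean of $\mathbf p\cdot\mathbf k$ is $O(1)$. Therefore $A=MT\mathcal L+O(1)$. Here $\mathcal L$ has the quadratic form $\frac12\sum y_a\nu_{ab}(c_a-c_b)^2$, and $\nu_{ab}$ are the static conversion rates.

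Only constant vectors are annihilated by $\mathcal L$, and $\sum A_{ab}=\kappa/2$. It follows that $c_a=2T/\kappa+O(1/M)$, which proves the second relation.

For the first relation, define

$$F_a\mathbf p=-\sum_b\int d^3p'\,w_{ab}\,\mathbf k,\qquad R_{ab}\,\mathbf p=\int d^3p'\,w_{ab}\,\mathbf p'.$$

The residual is $\mathbf r_a=\rho_a\mathbf v$, with

$$\rho_a(p)=1-c_aE_aF_a-\sum_bE_a(c_a-c_b)R_{ab}.\tag{12}$$

In the rest frame of the charmed hadron, its velocity enters only through the smooth bath distributions. Thus $E_aF_a$ and $R_{ab}$ are smooth functions of $v^2$ of order one. The same is true of $E_a(c_a-c_b)$, so $\rho_a(p)=\rho_a(0)+O(v^2)$. Stationarity with respect to $c_a$ says that $\rho_a\,\mathbf v\cdot\mathbf p$ has zero mean in each species. This forces $\rho_a(0)=O(1/M)$.

Finally, $1-|\cos\Theta|\ge\frac12\sin^2\Theta\ge k_\perp^2/[4(p^2+k^2)]$. At small velocity this gives $\gamma_a\ge{\rm const}/(p^2+T^2)$. Since $v^2\sim T/M$ and $p^2\sim MT$, we find $\langle r^2/\gamma\rangle=O(M^{-3}\cdot M)=O(M^{-2})$, as claimed.

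Without conversions $A$ is diagonal, and $D_A$ is the arithmetic mean of the single-species coefficients. With conversions and $M\to\infty$, it is the friction that is averaged. This crossover is known for Brownian particles with switching friction [17]. Equation (6) extends it to switches that transfer momentum and change the mass.

## III. CHARMED HADRONS IN A HADRONIC THERMAL BATH

We now evaluate $A$ for binary collisions with classical statistics, the approximation in which Eq. (1) was derived. Quantum statistics is discussed in Sec. IV.

### A. Friction matrix with exact recoil

A channel $i=(a,l)$ consists of a charmed hadron $a$ and a light hadron $l$. It has degeneracy $g_i=g_ag_l$ and total baryon number $B_i$. At $W=\sqrt s$, let $k_i$ be its center-of-mass momentum and $\epsilon_i=(W^2+m_a^2-m_l^2)/(2W)$ the energy of the charmed hadron. For a transition to $j=(b,l')$, define

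$$\mathcal T^{(n)}_{ij}(W)=\frac{g_ik_i^2}{\pi}\int d\sigma_{ij}\,\cos^n\theta ,\tag{13}$$

where $\theta$ is the center-of-mass scattering angle. These matrices are symmetric by time reversal.

The flux factor is $4k_iW$ and the two-body phase space is $k_i/(4\pi W)$. The rate per charmed hadron of collisions with total four-momentum $P$ is therefore

$$Z^{-1}z^{B_i}\,e^{-P^0/T}\,\mathcal T^{(0)}_{ij}\,\frac{d^4P}{(2\pi)^4}.$$

The vector $c_b\mathbf p'-c_a\mathbf p$ is the spatial part of a four-vector whose center-of-mass components are $X^0=c_b\epsilon_j-c_a\epsilon_i$ and $\mathbf X=c_b\mathbf k_j-c_a\mathbf k_i$. The center-of-mass directions are distributed independently of $\mathbf P$. Boosting to the bath frame and averaging over the direction of $\mathbf P$ gives

$$\overline{|c_b\mathbf p'-c_a\mathbf p|^2}=\Big(1+\frac{\mathbf P^2}{3W^2}\Big)\mathbf X^2+\frac{\mathbf P^2}{W^2}\,(X^0)^2 .\tag{14}$$

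As in the usual reduction of thermal cross sections [18],

$$\int d^4P\,e^{-P^0/T}\Big\{1,\ \frac{\mathbf P^2}{W^2}\Big\}=4\pi T\int dW\,W^2\Big\{K_1,\ \frac{3T}{W}K_2\Big\},$$

with Bessel functions of $W/T$. Setting $\mathcal K_k=K_1+(T/W)K_2$ and $\mathcal K_\epsilon=3(T/W)K_2$, we obtain

$$\begin{aligned}\sum_{ab}c_aA_{ab}c_b=\frac{T}{24\pi^3Z}\sum_{ij}z^{B_i}\!\int\! dW\,W^2\Big\{&\mathcal K_k\Big[(c_a^2k_i^2+c_b^2k_j^2)\,\mathcal T^{(0)}_{ij}-2c_ac_bk_ik_j\,\mathcal T^{(1)}_{ij}\Big]\\&+\mathcal K_\epsilon\,(c_a\epsilon_i-c_b\epsilon_j)^2\,\mathcal T^{(0)}_{ij}\Big\}.\end{aligned}\tag{15}$$

This holds for all partial waves and mass ratios. Setting all $c_a=1$ gives $\kappa/2$. The last term then describes momentum transfer caused by the change in the mass of the carrier, and it vanishes for elastic scattering.

As a check, consider one nonrelativistic elastic channel with constant isotropic cross section $\sigma$, reduced mass $m_r$ and bath density $n$. Equation (15) gives $\kappa/2T=\frac43n\sigma m_r\langle v_{\rm rel}\rangle$, which is the first Chapman–Enskog approximation [14]. The static drag $m_DF(0)$ contains the mean nucleon speed in place of $\langle v_{\rm rel}\rangle$. It is smaller by the factor $\sqrt{1+m_N/m_D}=1.23$, so recoil matters even without conversions.

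### B. Interaction with $N$ and $\Delta$

Let $\mathcal N=\{DN,D^*N,D\Delta,D^*\Delta\}$. The other channels with $B=1$ are taken to be $\Lambda_c$, $\Sigma_c$ or $\Sigma_c^*$ together with a nonstrange light meson. All these hadrons are treated as stable.

Denote by $\kappa_{\mathcal N}$ the part of $\kappa$ due to collisions whose initial or final channel is in $\mathcal N$. We bound it for an arbitrary unitary $s$-wave $S$ matrix. Both meson–baryon models of Ref. [5] are of $s$-wave type. In this case $\mathcal T^{(1)}=0$ and

$$\mathcal T^{(0)}_{ij}=\sum_{\alpha\in i,\ \beta\in j}|S_{\beta\alpha}-\delta_{\beta\alpha}|^2 ,$$

where $\alpha$ and $\beta$ label spin-isospin states.

For $i=(a,l)\in\mathcal N$, with threshold $W_i=m_a+m_l$, define

$$q_i=\frac{W_i^2-m_{\Lambda_c}^2}{2W_i},\qquad d_i=m_{\Sigma_c^*}^2-(m_a^2-m_l^2).$$

For the masses of Sec. IV B, we have

$$k_j^2\le k_i^2+q_i^2\quad(j\notin\mathcal N),\qquad |\epsilon_i-\epsilon_j|\le\frac{d_i}{2W}\quad(\text{all }j).\tag{16}$$

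To prove the first inequality, note that $2Wk_j\le W^2-m_{\Lambda_c}^2$. The difference $(W^2-m_{\Lambda_c}^2)^2-4W^2k_i^2$ is linear in $W^2$ and equals $4W^2q_i^2$ at threshold. Its slope is $2(m_a^2+m_l^2-m_{\Lambda_c}^2)$. This is negative except for $D^*\Delta$, where it is $0.66\ {\rm GeV}^2<4q_i^2=2.65\ {\rm GeV}^2$.

The second inequality holds because $0\le m_b^2-m_{l'}^2\le m_{\Sigma_c^*}^2$ in every channel, while $m_a^2-m_l^2\le m_{\Sigma_c^*}^2/2$ in $\mathcal N$.

By the symmetry of $\mathcal T^{(0)}$, each term of $\kappa_{\mathcal N}$ can be assigned to a row $i\in\mathcal N$. In the braces of Eq. (15), with all $c_a=1$, this row receives $2\mathcal K_kk_i^2\,\mathcal T^{(0)}_{ij}$ from every $j$. From each $j\ne i$ it receives in addition at most

$$\Big[2\mathcal K_k(k_i^2+q_i^2)+\mathcal K_\epsilon\frac{d_i^2}{2W^2}\Big]\mathcal T^{(0)}_{ij}.$$

For a state $\alpha\in i$, put $\xi=-{\rm Re}\,S_{\alpha\alpha}$. Unitarity gives

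$$\sum_\beta|S_{\beta\alpha}-\delta_{\beta\alpha}|^2=2(1+\xi),\qquad \sum_{\beta\ne\alpha}|S_{\beta\alpha}|^2\le1-\xi^2 .$$

Since $2(1+\xi)+(1-\xi^2)=4-(1-\xi)^2\le4$, we find

$$\kappa_{\mathcal N}\le\frac{zT}{12\pi^3Z}\sum_{i\in\mathcal N}g_i\int_{W_i}^\infty dW\,W^2\Big[(8k_i^2+2q_i^2)\,\mathcal K_k+\frac{d_i^2}{2W^2}\,\mathcal K_\epsilon\Big].\tag{17}$$

The integrals are done by parts, using $K_1+K_2/x=-(K_0+K_1/x)'$. With $x=W_i/T$, $\bar x=(m_a-m_l)/T$ and $K_n=K_n(x)$, the result is

$$\kappa_{\mathcal N}\le y\,T^3\sum_{i\in\mathcal N}C_i,\qquad C_i=\frac{g_iT^3}{12\pi^3Z_1}\Big[4J_i+\frac{2q_i^2}{T^2}H_i+\frac{3d_i^2}{2T^4}\frac{K_1}{x}\Big],\tag{18}$$

where

$$J_i=(x^2-\bar x^2)\,xK_1+6x^2K_2-(x^2+\bar x^2)K_0,\qquad H_i=x^2K_2+xK_1+2K_0 .\tag{19}$$

The $C_i$ depend only on $T$ and the masses. The chemical potential enters Eq. (18) only through $y<1$.

## IV. RESULTS FOR TRANSPORT COEFFICIENTS

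### A. Dependence on the baryochemical potential

We now return to arbitrary amplitudes. As in Ref. [5], they do not depend on $\mu_B$ and the bath contains no antibaryons. Baryons are treated classically, while light mesons may obey Bose statistics. Collisions fall into three sectors:

- $B=0$: a charmed meson and a light meson.
- $B=1$: all meson–baryon collisions, including conversions.
- $B=2$: a charmed baryon and a light baryon.

The equilibrium rate in sector $B$ is $z^B/Z$ times a quantity independent of $z$. Since $1/Z=(1-y)/Z_0$ and $z/Z=y/Z_1$, we have

$$\langle\mathbf v\cdot\boldsymbol\phi\rangle=(1-y)\langle\mathbf v\cdot\boldsymbol\phi\rangle_0+y\langle\mathbf v\cdot\boldsymbol\phi\rangle_1,\qquad Q=(1-y)Q_0+yQ_1+zyQ_2 .\tag{20}$$

The subscripts on the brackets denote normalized averages over mesons and over baryons. Neither these averages nor the forms $Q_B$ depend on $\mu_B$. With $\kappa_B=\frac23Q_B[\mathbf p]$, Eq. (1) is therefore replaced by

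$$\boxed{\,\kappa=(1-y)\,\kappa_0+y\,\kappa_1+z\,y\,\kappa_2\,},\qquad y=\frac{1}{1+e^{(\mu_*-\mu_B)/T}},\qquad \mu_*=T\ln\frac{Z_0}{Z_1}.\tag{21}$$

The $DN$ term belongs to $\kappa_1$ and saturates above $\mu_*$. The nucleon density grows like $z$, but the probability that the charm quark is in a meson falls like $1/z$.

Consider now the sectors $B=0,1$, which contain all the amplitudes of Ref. [5] and all their coupled channels. For each fixed $\boldsymbol\phi$, the functional in Eq. (5) is then an affine function of $y$. A supremum of affine functions is convex. Hence **the exact Boltzmann coefficient $D_x$ is a convex function of $y$ at fixed temperature.**

Let $D_x^{(0)}$ and $D_x^{(1)}$ be the suprema at $y=0$ and $y=1$. Combining convexity with Eq. (9) gives

$$\boxed{\,\frac{2T^2}{\max(\kappa_0,\kappa_1)}\le\frac{2T^2}{(1-y)\kappa_0+y\kappa_1}\le D_x\le(1-y)D_x^{(0)}+yD_x^{(1)}\,}\tag{22}$$

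No meson–baryon interaction can therefore produce the behavior $D_x\propto e^{-\mu_B/T}$ implied by Eq. (1) at large fugacity. The time $\tau_\kappa$ in Eq. (10) likewise has a lower bound independent of $\mu_B$.

Pauli blocking multiplies each equilibrium rate by a factor smaller than one. It reduces $Q$, so the lower bounds in Eq. (22) hold for Fermi statistics as well.

### B. Transport coefficients for isentropic trajectories

We use the masses (in MeV) and degeneracies

| | $D$ | $D^*$ | $\Lambda_c$ | $\Sigma_c$ | $\Sigma_c^*$ | $N$ | $\Delta$ |
|---|---|---|---|---|---|---|---|
| $m$ | 1867 | 2009 | 2286 | 2454 | 2518 | 939 | 1232 |
| $g$ | 2 | 6 | 2 | 6 | 12 | 4 | 16 |

The numbers below follow from the closed forms above and the large-argument expansion of $K_n$.

At $T=140$ MeV, Eq. (2) gives $Z_1/Z_0=0.0996$ and $\mu_*=323$ MeV. For $DN$, $D^*N$, $D\Delta$ and $D^*\Delta$, Eq. (18) gives $C_i=0.243$, $0.314$, $0.188$ and $0.243$. Thus

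$$\kappa_{\mathcal N}\le0.99\,y\,T^3\qquad(T=140\ {\rm MeV},\ \text{any }\mu_B).\tag{23}$$

In Table I we compare this limit with the relaxation times $\tau_R$ of Ref. [5]. Through the Einstein relation those times correspond to $D_x=T\tau_R/m_D$, that is, to $\kappa_{\rm el}\equiv2T^2/D_x=2m_DT/\tau_R$.

**TABLE I.** Results at $T=140$ MeV. The values of $\mu_B$ and $\tau_R$ are from Table II of Ref. [5]. The column $y_D$ is the fraction of charm in $D$ mesons, and $\delta\kappa_{\rm el}$ is the increase of $\kappa_{\rm el}$ over its value at $\mu_B=0$.

| Trajectory | $\mu_B$ (MeV) | $y$ | $y_D$ | $\tau_R$ (fm) | $\kappa_{\rm el}/T^3$ | $\delta\kappa_{\rm el}/T^3$ | Limit on $\kappa_{\mathcal N}/T^3$ |
|---|---|---|---|---|---|---|---|
| $\mu_B=0$ | 0 | 0.09 | 0.41 | 34.5 | 1.09 | 0 | 0.09 |
| $s/n_B=30$ | 286 | 0.43 | 0.26 | 28.3 | 1.33 | 0.24 | 0.43 |
| $s/n_B=20$ | 361 | 0.57 | 0.20 | 24.3 | 1.55 | 0.46 | 0.56 |
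| $s/n_B=10$ | 536 | 0.82 | 0.08 | 13.4 | 2.81 | 1.72 | 0.81 |

On the trajectory $s/n_B=10$, the charm quark spends only 8% of its time in a $D$ meson. The elastic calculation attributes at least $1.72\,T^3$ to scattering of the meson off $N$ and $\Delta$. Equation (23) allows at most $0.81\,T^3$, even when $D^*$ scattering, all the conversions of Sec. III B and their inverses are included.

Bose statistics does not change this conclusion. It multiplies a conversion rate by at most $(1-e^{-m_\pi/T})^{-1}=1.60$, which leaves the limit below $1.3\,T^3$.

Since $D_x\ge2T^2/\kappa$, reproducing the elastic value of $D_x$ would require $\kappa\ge2.81\,T^3$. With classical statistics, other processes would have to supply $2.0\,T^3$. This is nearly twice the whole coefficient found in Ref. [5] at $\mu_B=0$.

Convexity gives a second test, which does not use the $s$-wave assumption. The successive slopes of $\tau_R$ against $y$ in Table I are $-18$, $-30$ and $-43$ fm. They decrease, whereas the slopes of a convex function cannot. No choice of amplitudes with $B\le1$ reproduces this dependence as the diffusion coefficient of the coupled system.

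The coefficient $F$ of Ref. [5] keeps its meaning as the elastic drag on a hadron while it remains a $D$ meson. That interval can be short. For constant cross sections, the formula at the end of Sec. III A gives about $(3m_D/4m_r)\,\sigma_{\rm conv}/\sigma_{\rm el}\simeq2.2\,\sigma_{\rm conv}/\sigma_{\rm el}$ conversions per relaxation time in a nucleon gas.

## V. SPATIAL DIFFUSION AT HIGH BARYON DENSITY

We now restore the sector $B=2$. Let $D_x^{(2)}=\frac13\sup\{2\langle\mathbf v\cdot\boldsymbol\phi\rangle_1-Q_2\}$ describe charmed baryons that collide only with light baryons. Let $Q_1^M$ be the part of $Q_1$ in which the charmed hadron is a meson before and after the collision, and define $D^M=\frac13\sup\{2\langle\mathbf v\cdot\boldsymbol\phi\rangle_0-Q_1^M\}$. We assume that both coefficients are finite. Then, within the classical binary Boltzmann equation,

$$\lim_{z\to\infty}z\,D_x=D_x^{(2)} .\tag{24}$$

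For the upper bound, use $Q\ge yQ_1^M+zyQ_2$. These two forms act on different components of $\boldsymbol\phi$, so the supremum separates:

$$D_x\le\frac{(1-y)^2}{y}\,D^M+\frac yz\,D_x^{(2)} .$$

Since $1-y=O(1/z)$, this gives $\limsup zD_x\le D_x^{(2)}$.

For the lower bound, insert $\boldsymbol\phi/z$ in Eq. (5), with $\boldsymbol\phi$ fixed and bounded. By Eq. (20), $z$ times the functional tends to $2\langle\mathbf v\cdot\boldsymbol\phi\rangle_1-Q_2[\boldsymbol\phi]$. Taking the supremum over $\boldsymbol\phi$ proves Eq. (24).

An exponential decrease of $D_x$ is therefore recovered, but its coefficient does not contain the $DN$ amplitude at all. It is fixed by the scattering of charmed baryons off light baryons. Amplitudes such as $\Lambda_cN$ and $\Sigma_cN$ are being constrained by lattice QCD and effective theory [19], and they can be inserted directly in Eq. (15).

Anticharm behaves differently. Anticharmed baryons carry the weight $1/z$, which amounts to 0.2% at $\mu_B=536$ MeV. The meson fraction stays close to one, and the $\bar DN$ term does grow like $z$. A law of the form (1) is thus appropriate for $\bar D$ mesons, but not for $D$ mesons.

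## VI. CONCLUSIONS AND OUTLOOK

We have studied $D$-meson diffusion in hot dense matter, allowing the charm quark to move between mesons and baryons. The exact Boltzmann coefficient satisfies the two-sided bound (9), whose width is of second order in the inverse heavy mass. Equation (15) gives the lower bound in terms of cross sections, with exact recoil.

The scaling (1) is replaced by Eq. (21). For any meson–meson and meson–baryon amplitudes, $D_x$ is convex in the charmed-baryon fraction and is bounded below uniformly in $\mu_B$. On the lowest-entropy FAIR trajectory, $s$-wave unitarity limits the meson–baryon collisions involving $N$ and $\Delta$ to less than half of the contribution previously assigned to them.

These results have a definite scope. They are statements about the quasiparticle Boltzmann equation, and the number in Eq. (23) refers to $s$ waves and to the species listed. We have not evaluated the matrix $A$ or the width in Eq. (9) for a particular interaction model. The inequalities hold at the physical masses, but Eq. (11) does not guarantee that they are tight at $m_N/m_D\simeq1/2$. We also do not locate the minimum of $2\pi TD_x$ proposed in Ref. [5].

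Charm may still thermalize quickly at FAIR, because $\kappa_1$ also contains the scattering of charmed baryons off light mesons, and because the term $zy\kappa_2$ grows without saturating. The charmed-baryon amplitudes are therefore the input most needed for charm transport in baryon-rich matter.
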